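\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}

\begin{document}

\title[Weighted completion time faster than $2^n$]{Minimizing weighted completion time\\ under precedence constraints faster than $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cygan, Pilipczuk, Pilipczuk, and Wojtaszczyk (Algorithmica 2014) showed that the total completion time of $n$ partially ordered jobs on one machine can be minimized in time $O((2-\varepsilon)^n)$ for a minute $\varepsilon>0$, answering a question of Woeginger. They asked whether the $2^n$ barrier can also be broken when the jobs have weights.

We show that it can. We give a deterministic algorithm for $1\,|\,\mathrm{prec}\,|\sum w_jC_j$ that runs in time $O(1.997^n)$ for arbitrary nonnegative weights and processing times. If either the weights or the processing times are integers of magnitude $2^{o(n)}$, the time drops to $O(1.968^n)$. This also improves the bound for the unweighted problem.

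Both algorithms cut an optimal schedule into six blocks so that almost every job has only two or three candidate blocks. They then combine the blocks out of chronological order.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ jobs that must be run one after another on a single machine. Each job has a processing time and a weight, and a partial order says that certain jobs must come before certain others. We seek an admissible order that minimizes the weighted sum of the completion times. In standard scheduling notation this is the problem $1\,|\,\mathrm{prec}\,|\sum w_jC_j$.

Without precedence constraints it suffices to sort the jobs by the ratio of weight to processing time~\cite{Smith}. With them the problem is strongly NP-hard~\cite{Lawler,LRK}. Dynamic programming over the set of completed jobs solves it in $2^nn^{O(1)}$ steps~\cite{HK,SB}.

Woeginger~\cite{W04,W08} asked whether the base $2$ can be lowered when all weights are equal. Cygan \emph{et al.}~\cite{CPPW} showed that it can, with an algorithm running in time $O((2-\varepsilon)^n)$ for a positive $\varepsilon\le 10^{-10}$. Their exchange argument uses the equal weights: whenever a short job can trade places with an earlier long job, it should, whatever lies between the two. With weights, the effect of such a trade depends on the jobs in between. Cygan \emph{et al.} left the weighted problem open, and to our knowledge no base below $2$ has been known for it, even for small integer weights.

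The recent refutation of the Exponential Time Hypothesis (see~\cite{Gaspers}) has given subexponential algorithms for Hamiltonicity and for covering with small sets~\cite{KKN}. Those algorithms first reduce the problem to a system of local constraints of nearly linear total size. We know of no such reduction for the present problem, where every pair of jobs contributes to the objective. The algorithms below are independent of that development.

\subsection{Sequencing with arbitrary weights}

Let $J=\{1,\ldots,n\}$ be a set of jobs with a partial order $\prec$, processing times $p_j\geq0$, and weights $w_j\geq0$. For $Y\subseteq J$ write $p(Y)$ and $w(Y)$ for the sums over $Y$. A \emph{schedule} is a linear extension $j_1,\ldots,j_n$ of $\prec$, and its \emph{cost} is
\begin{equation}
\label{eq:cost}
\sum_{1\leq s\leq t\leq n}p_{j_s}w_{j_t}\,.
\end{equation}
An arithmetic operation or comparison counts as one step, and $O^*$ hides factors polynomial in $n$. Logarithms are to base $2$. Our main result answers the question of Cygan \emph{et al.}

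\begin{Thm}[Arbitrary weights]
\label{thm:main}
A schedule of minimum cost can be found deterministically in time $O(1.997^n)$.
\end{Thm}

\noindent
\emph{Remark.} The algorithm only compares polynomials of bounded degree in the input numbers. For rational input, its bit complexity is therefore $O(1.997^n)$ times a polynomial in the length of the input.

\subsection{Sequencing with small numbers}

The base improves if one of the two kinds of input numbers is small. The other kind may remain arbitrary.

\begin{Thm}[Small weights or small processing times]
\label{thm:small}
Suppose that the processing times, or the weights, are integers with sum $M$. Then a schedule of minimum cost can be found deterministically in time $O\bigl(1.9677^n(M+1)^6\bigr)$.
\end{Thm}

\noindent
\emph{Remark.} For $M=2^{o(n)}$ the bound is $O(1.968^n)$. This includes the problem of~\cite{CPPW}, where all weights equal $1$ and the processing times are arbitrary.

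\subsection{Overview of techniques and discussion}

The dynamic program is slow only if, at some moment of the optimal schedule, almost all jobs could go on either side of that moment. We call these jobs \emph{free}. The remaining jobs are few, so we can afford to guess roughly where they are. This dichotomy follows Cygan \emph{et al.}~\cite{CPPW}. Similar dichotomies are used for counting linear extensions~\cite{Kozma,Oka} and for scheduling unit jobs~\cite{NSW}.

We make no attempt to predict on which side a free job lies. We predict instead where it would lie on the left if it went left, and where it would lie on the right if it went right. The main new ingredient (Lemma~\ref{lem:split}) cuts each side into three blocks so that the guesses leave most free jobs with one candidate block on that side. Only jobs of extreme ratio keep two. The proof uses nothing about optimality beyond the classical rule for moving a job past an adjacent run of jobs~\cite{Smith,Sidney}.

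Next we divide the six blocks into two groups that interleave in time. We do this so that a constant fraction of the jobs is confined to each group. Neither group then needs to consider the jobs confined to the other. Choosing the order in which the parts of a solution enter a dynamic program is a known source of savings in partitioning problems~\cite{Koivisto,Nederlof}. In our problem the parts are not independent, because each block delays all later ones. For small numbers we guess the delays. For arbitrary numbers we arrange that the groups interact through only two real parameters, and we join them with a three-dimensional convex hull. This is a geometric form of meeting in the middle~\cite{HS,LLST}.

Both algorithms use exponential space, and we have not optimized the constants. Whether the problem can be solved in time $2^{o(n)}$ is left open.

\subsection{Organization}

In \S\ref{sect:lists} we derive the lists of candidate blocks from an optimal schedule. In \S\ref{sect:solving} we show how to guess the lists and optimize over them, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:small} is proved in \S\ref{sect:small}.

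\section{The lists}
\label{sect:lists}

If $i\prec j$, we call $i$ a \emph{predecessor} of $j$ and $j$ a \emph{successor} of $i$. A \emph{downset} is a set closed under taking predecessors. Every prefix of a schedule is a downset.

We will use one symmetry repeatedly. By \eqref{eq:cost}, the cost is unchanged if we reverse the schedule, reverse $\prec$, and interchange weights with processing times. We call this \emph{mirroring}.

\subsection{Free jobs}

Compute a maximum antichain $I\subseteq J$, which takes polynomial time by bipartite matching, and put $Q=J\setminus I$. All predecessors and successors of a job in $I$ lie in $Q$. For a downset $Z$ of the poset induced on $Q$, let
\[
F(Z)=\{j\in I:\ Z\text{ contains every predecessor and no successor of }j\}
\]
and let $d(Z)=n-|F(Z)|$.

Suppose $X$ is a downset of $J$ with $X\cap Q=Z$. A job in $I\setminus F(Z)$ either has a successor in $Z$, and then lies in $X$, or has a predecessor outside $Z$, and then lies outside $X$. Thus $Z$ determines $X\setminus F(Z)$.

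Let $\phi=(1+\sqrt5)/2$, so that $1+1/\phi=\phi$.

\begin{Lem}
\label{lem:golden}
We have $\sum_Z\phi^{-d(Z)}\leq1$, where $Z$ ranges over the downsets of $Q$.
\end{Lem}

\begin{proof}
By Dilworth's theorem~\cite{Dilworth}, $J$ is a disjoint union of $|I|$ chains, each containing exactly one job of $I$. Consider a chain with $k$ jobs of $Q$. A downset $Z$ contains an initial segment of these $k$ jobs, which leaves $k+1$ possibilities. For only one of them can the chain's job from $I$ belong to $F(Z)$. So the chain contributes at least $k$ to $d(Z)$ for one possibility, and $k+1$ for each of the other $k$. The sum is therefore at most the product over all chains of
\[
\phi^{-k}+k\phi^{-k-1}=\phi^{-k}(1+k/\phi)\leq\phi^{-k}(1+1/\phi)^k=1\,.\qedhere
\]
\end{proof}

In particular, $Q$ has at most $\phi^n$ downsets, and we can list them in time $O^*(\phi^n)$. Let $0<\delta<1/2$ be a constant, to be chosen later. Call a downset $X$ of $J$ \emph{narrow} if $d(X\cap Q)>\delta n$.

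\begin{Lem}
\label{lem:narrow}
In time $O^*\bigl(2^n(\phi/2)^{\delta n}\bigr)$ we can find a cheapest schedule all of whose prefixes are narrow, or determine that there is none.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:golden}, the number of narrow downsets is at most
\[
\sum_{Z:\,d(Z)>\delta n}2^{n-d(Z)}\leq 2^n(\phi/2)^{\delta n}\sum_Z\phi^{-d(Z)}\leq2^n(\phi/2)^{\delta n}\,.
\]
We list them by going through these $Z$ and the subsets of $F(Z)$. Draw an arc of length $w_jp(X)$ from $X\setminus\{j\}$ to $X$ whenever $j\in X$ and both sets are narrow downsets. The required schedule is a shortest path from $\emptyset$ to $J$ in this acyclic graph.
\end{proof}

\subsection{The reference schedule}

To avoid ties and zeros, put
\[
\tilde p_j=p_j+\varepsilon,\qquad\tilde w_j=w_j+\varepsilon^{j+1},\qquad\rho_j=\tilde w_j/\tilde p_j\,.
\]
We call $\rho_j$ the \emph{ratio} of $j$. For $i\neq j$, the expression $\tilde w_i\tilde p_j-\tilde w_j\tilde p_i$ is a nonzero polynomial in $\varepsilon$, of degree $\max(i,j)+2$. For small $\varepsilon>0$ its sign is that of its lowest nonzero coefficient. Hence, for all small $\varepsilon>0$, the ratios are distinct and occur in one fixed order, which we can compute in polynomial time. The algorithms use the perturbation only through this order.

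Fix such an $\varepsilon$, small enough that every optimal schedule for $\tilde p,\tilde w$ is also optimal for $p,w$. This is possible because there are finitely many schedules. Fix an optimal schedule for $\tilde p,\tilde w$ and call it the \emph{reference schedule}. All positions below refer to it.

Let $\pos(j)$ be the position of job $j$. Let $e(j)$ be one more than the last position of a predecessor of $j$, or $1$ if there is none. Let $\ell(j)$ be one less than the first position of a successor of $j$, or $n$ if there is none. For $s\leq t$, let $R(s,t)=\tilde w(Y)/\tilde p(Y)$, where $Y$ is the set of jobs in positions $s,\ldots,t$.

\begin{Lem}[Exchange]
\label{lem:exchange}
Let $i=\pos(j)$. If $e(j)\leq s\leq i\leq t\leq\ell(j)$, then
\[
R(s,i)\geq\rho_j\geq R(i,t)\,.
\]
\end{Lem}

\begin{proof}
Let $Y$ be the set of jobs in positions $i+1,\ldots,t$. None is a successor of $j$, so we may move $j$ to just after them. This changes the perturbed cost by $\tilde w_j\tilde p(Y)-\tilde p_j\tilde w(Y)$, which is nonnegative by optimality. Hence $\tilde w(Y)\leq\rho_j\tilde p(Y)$. Adding $\tilde w_j=\rho_j\tilde p_j$ gives $R(i,t)\leq\rho_j$. The other inequality is the mirror image.
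\end{proof}

If every prefix of the reference schedule is narrow, Lemma~\ref{lem:narrow} finds an optimal schedule. So assume from now on that the prefix $X$ of length $m$ is not narrow, and let $Z=X\cap Q$.

To avoid rounding, discard the at most $179$ lowest-numbered jobs of $F(Z)$ needed to make its size divisible by $180$. Call the resulting set $F$, and put $N=|F|$. We may assume $n\geq400$, so that $N>0$. The jobs in $F$ are \emph{free}, and all other jobs are \emph{fixed}. The set $F$ is an antichain, and
\begin{equation}
\label{eq:free}
e(j)\leq m+1\quad\text{and}\quad\ell(j)\geq m\qquad\text{for all }j\in F\,.
\end{equation}

\subsection{Splitting one side}

The next lemma is the structural core of the paper. We write $[b,c]$ for an interval of integers.

\begin{Lem}[Splitting]
\label{lem:split}
Let $1\leq a<N$ be an integer. There are integers $1\leq b\leq c\leq m+1$ and a set $\Lo\subseteq F$, consisting of the $|\Lo|\leq a$ free jobs of smallest ratio, with the following properties.
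\begin{enumerate}
\item[(i)] The set $K=\{j\in F\setminus\Lo:\ e(j)\in[b,c]\}$ satisfies $(N-a)/2\leq|K|\leq N-a$.
\item[(ii)] If $j\in\Lo$ and $\pos(j)\leq m$, then $\pos(j)\notin[b,c]$.
\item[(iii)] If $j\in F\setminus\Lo$ and $\pos(j)\leq m$, then $\pos(j)$ and $e(j)$ lie in the same one of the intervals $[1,b-1]$, $[b,c]$, and $[c+1,m+1]$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $s\in[1,m]$ let $h(s)=\max_{s\leq t\leq m}R(s,t)$. Consider a free job $j$ with $i=\pos(j)\leq m$. Since $\ell(j)\geq m$ and $R(i,i)=\rho_j$, Lemma~\ref{lem:exchange} gives
\begin{equation}
\label{eq:h}
h(i)=\rho_j\qquad\text{and}\qquad h(s)\geq R(s,i)\geq\rho_j\quad\text{for }e(j)\leq s\leq i\,.
\end{equation}

We now delete items one at a time. The items are the free jobs $j$, with key $\rho_j$, and the positions $s\in[1,m]$ occupied by fixed jobs, with key $h(s)$. They are deleted in order of increasing key, with jobs before positions in case of a tie. When a free job $j$ with $\pos(j)\leq m$ is deleted, its position is deleted in the same step. The extra position $m+1$ is never deleted.

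We claim that, at all times,
\begin{equation}
\label{eq:run}
\begin{minipage}{0.8\textwidth}
if a free job $j$ with $\pos(j)\leq m$ is not deleted, then no position in $[e(j),\pos(j)]$ is deleted.
\end{minipage}
\end{equation}
Indeed, a position $s$ in this interval has $h(s)\geq\rho_j$ by \eqref{eq:h}. If $s$ holds a fixed job, it is therefore deleted after $j$. If $s$ holds a free job $j'$, then $\rho_{j'}=h(s)\geq\rho_j$. As the ratios are distinct, either $j'=j$ or $j'$ is deleted after $j$.

During the process, let $\Lo$ be the set of deleted jobs. We maintain a maximal interval $[b,c]$ of undeleted positions in $[1,m+1]$, and we define $K$ from $\Lo$ and $[b,c]$ as in (i). Initially $[b,c]=[1,m+1]$, and $K=F$ by \eqref{eq:free}. When a position in $[b,c]$ is deleted, the interval falls into two possibly empty pieces. We keep a piece for which $K$ is larger.

To account for the jobs whose value $e(j)$ is the deleted position itself, consider a step that deletes $s\in[b,c]$. If $s$ holds a free job, then $e(j)=s$ is still possible, as it is if $s$ holds a fixed job. In either case an undeleted job with $e(j)=s$ has $\pos(j)>m$ by \eqref{eq:run}. We call such a job \emph{stranded}. Properties (ii) and (iii) say nothing about stranded jobs, so we are free to assign them to any interval. We adopt the following convention, which is part of the definition of $K$ in (i):
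\begin{equation}
\label{eq:conv}
\begin{minipage}{0.8\textwidth}
$K$ may also contain an initial segment, in the order of job numbers, of the jobs $j\in F\setminus\Lo$ with $e(j)=s$, where $s$ is a deleted position adjacent to $[b,c]$.
\end{minipage}
\end{equation}
At the step that deletes $s$, we keep all newly stranded jobs in $K$. We then remove them from $K$ one at a time, in order of decreasing job number, before the next item is deleted. Each removal counts as a step. If the piece we keep is empty, we allow $b=c+1$, with $s=b-1$ or $s=c+1$.

Thus every step removes at most one job from $K$ and then at most half of the remaining jobs. Stop at the first time that $|K|\leq N-a$. This happens at the latest when all jobs are deleted. Just before the last step we had $|K|\geq N-a+1$, and hence $|\Lo|\leq a-1$. After it we have $|\Lo|\leq a$ and $|K|\geq(N-a)/2$, which proves (i).

Property (ii) holds because the position of a deleted job is deleted. For (iii), the interval $[e(j),\pos(j)]$ is undeleted by \eqref{eq:run}. Each of $b-1$ and $c+1$ is deleted or lies outside $[1,m+1]$. So this interval lies inside $[b,c]$ or entirely on one side of it.
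\end{proof}

\noindent
\emph{Remark.} Lemma~\ref{lem:split} is always to be read with convention~\eqref{eq:conv}, and with $[b,c]$ possibly empty. Every job of $K$ has $e(j)\leq c+1$, and the jobs admitted by \eqref{eq:conv} have $\pos(j)>m$.

\subsection{The six blocks}
\label{sect:blocks}

Fix an integer $1\leq a\leq N/2$. Apply Lemma~\ref{lem:split}, and write $K_L$ for the set $K$. The positions up to $m$ that lie before, in, and after $[b,c]$ form \emph{blocks} $1$, $2$, and $3$. Blocks may be empty.

Now apply the mirror image of the lemma to the positions after $m$. Mirroring inverts the ratios. We obtain a set $\Hi$ of at most $a$ free jobs of largest ratio, a set $K_R\subseteq F\setminus\Hi$, and blocks $4$, $5$, and $6$, numbered chronologically. Since $2a\leq N$, the sets $\Lo$ and $\Hi$ are disjoint.

Each free job receives a \emph{list} of blocks, which is the union of a left part and a right part. The left part of the list of $j$ is
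\begin{equation}
\label{eq:list}
\begin{cases}
\{1,3\}&\text{if }j\in\Lo;\\
\{2\}&\text{if }j\in K_L;\\
\{1\}&\text{if }j\notin\Lo\cup K_L\text{ and }e(j)<b;\\
\{3\}&\text{if }j\notin\Lo\cup K_L\text{ and }e(j)>c.
\end{cases}
\end{equation}
The right part is the mirror image. It is $\{4,6\}$ on $\Hi$, it is $\{5\}$ on $K_R$, and it is $\{4\}$ or $\{6\}$ elsewhere. By (ii) and (iii), the reference schedule places every free job in a block from its list. The jobs in $\Lo\cup\Hi$ have lists of size $3$, and all other free jobs have lists of size $2$.

Partition $F$ into four sets:
\[
\begin{array}{ll}
A=K_L\cap K_R,&\text{with lists equal to }\{2,5\};\\
B=F\setminus(K_L\cup K_R),&\text{with lists contained in }\{1,3,4,6\};\\
C=K_L\setminus K_R,&\text{with lists contained in }\{2,4,6\};\\
D=K_R\setminus K_L,&\text{with lists contained in }\{1,3,5\}.
\end{array}
\]
Property (i), applied on both sides, gives
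\begin{equation}
\label{eq:sizes}
\min(|C|,|D|)\geq\max\Bigl(a-|B|,\ \frac{N-a}2-|A|\Bigr)\,.
\end{equation}

We need one more fact, which links the two sides.

\begin{Lem}
\label{lem:link}
If the reference schedule places $u\in K_R$ in block $3$ and $v\in K_L$ in block $4$, then $u\notin\Lo$ and $v\notin\Hi$.
\end{Lem}

\begin{proof}
We have $e(v)\leq c+1\leq\pos(u)$ and, by mirroring, $\ell(u)\geq\pos(v)$. Lemma~\ref{lem:exchange} gives
\[
\rho_u\geq R(\pos(u),\pos(v))\geq\rho_v\,.
\]
Since $v\in K_L$ is not in $\Lo$, neither is $u$. Since $u\in K_R$ is not in $\Hi$, neither is $v$.
\end{proof}

\section{Efficient construction and solution}
\label{sect:solving}

The lists of \S\ref{sect:lists} depend on the unknown reference schedule. We first show that few guesses suffice to find them, and then how to use them.

\subsection{Guessing the lists}
\label{sect:guess}

A \emph{guess} consists of the following data:
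\begin{enumerate}
\item[(G1)] a downset $Z$ of $Q$ with $d(Z)\leq\delta n$, which determines $F$;
\item[(G2)] a block for every fixed job;
\item[(G3)] the number $|\Lo|$; the numbers $b$, $c$, and $m$; the jobs in positions $b-2$, $b-1$, $c$, and $c+1$, where these positions lie in $[1,m]$; the position $s$ and the length of the initial segment in \eqref{eq:conv}; and the mirror images of these data.
\end{enumerate}

The correct guess determines the lists. To see this, recall that the order of the ratios is known, so $|\Lo|$ determines $\Lo$. All predecessors of a free job $j$ are fixed and lie in positions at most $m$. From (G2) and (G3) we know, for each fixed job, how its position compares with $b-2$, $b-1$, $c$, and $c+1$. So we can tell whether $e(j)$ is below $b-1$, equal to $b-1$, in $[b,c]$, equal to $c+1$, or above $c+1$. This determines $K_L$ and the left parts \eqref{eq:list}. The right parts follow by mirroring. We apply the same rules to every guess, and discard guesses whose data are inconsistent.

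For a guess, let $f$ be the largest number of fixed jobs in any one block.

\begin{Lem}
\label{lem:sum}
Let $0<\sigma<1$ and $\delta=\sigma/(2+\sigma)$. The sum of $2^{f+(1-\sigma)N}$ over all guesses is $O^*\bigl(2^n(\phi/2)^{\delta n}\bigr)$.
\end{Lem}

\begin{proof}
Fix $Z$ and write $d=d(Z)$. For each of the $d$ jobs outside $F(Z)$, the set $Z$ tells us on which side of the prefix it lies. So we try only three blocks for it in (G2). The at most $179$ other fixed jobs contribute a constant factor.

Let $f_i$ be the number of fixed jobs in block $i$. The sum of $2^{f_i}$ over all choices in (G2) is $O(4^d)$, since each of the $d$ jobs contributes a factor of at most $2+1+1$. As $2^f\leq\sum_i2^{f_i}$, the sum of $2^f$ is also $O(4^d)$. There are polynomially many choices in (G3), and $N\leq n-d$. Up to a polynomial factor, Lemma~\ref{lem:golden} bounds the total by
\[
\sum_{Z:\,d(Z)\leq\delta n}4^{d(Z)}2^{(1-\sigma)(n-d(Z))}\leq(4\phi)^{\delta n}\,2^{(1-\sigma)(1-\delta)n}\,.
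\]
The choice of $\delta$ gives $2\delta+(1-\sigma)(1-\delta)=1-\delta$, which proves the lemma.
\end{proof}

\subsection{Assignments}
\label{sect:assign}

Given a guess, we \emph{prune} the lists as follows. From the list of each free job $j$, remove every block that is earlier than the block of a predecessor of $j$ or later than the block of a successor of $j$. Discard the guess if a list becomes empty, or if the blocks of two fixed jobs contradict $\prec$. Pruning never removes a block used by the reference schedule under the correct guess. It only shortens lists, so the upper bounds below may be computed before pruning.

An \emph{assignment} chooses a block from the pruned list of each free job. Together with (G2), it partitions $J$ into sets $Y_1,\ldots,Y_6$. Since $F$ is an antichain, no job lies in a later set than one of its successors.

Write $\opt(Y)$ for the minimum cost of a schedule of the instance induced on $Y$. Concatenating optimal schedules for $Y_1,\ldots,Y_6$ gives a schedule of $J$ with cost
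\begin{equation}
\label{eq:value}
\sum_{i=1}^6\opt(Y_i)+\sum_{1\leq i<i'\leq6}p(Y_i)\,w(Y_{i'})\,.
\end{equation}
We call this the \emph{value} of the assignment. Under the correct guess, the reference schedule gives an assignment whose value is at most its cost. The minimum value is then the optimum.

\subsection{The geometric join}

We use the following classical result~\cite{PH,DK}. A set of $k$ points in $\mathbb R^3$ can be preprocessed in $O(k\log(k+1))$ steps so that, for any linear function, a point of the set minimizing it can be found in $O(\log(k+1))$ steps.

\begin{Lem}[Join]
\label{lem:join}
Let $\beta,\beta'$ be distinct blocks, and let $U,V\subseteq F$ be disjoint. Suppose that
\begin{enumerate}
\item[(a)] the lists of the jobs in $V$ are contained in $\{\beta,\beta'\}$;
\item[(b)] the lists of the jobs in $U$ are disjoint from $\{\beta,\beta'\}$;
\item[(c)] no job outside $V$ has both $\beta$ and $\beta'$ in its list; and
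\item[(d)] all lists have size at most $3$, and at most $\tau$ of them have size $3$.
\end{enumerate}
Then an assignment of minimum value can be found in time $O^*(2^{f+N-g})$, where
\[
g=\min\bigl(|U|,\ |V|-\tau\log\tfrac32\bigr)\,.
\]
\end{Lem}

\begin{proof}
For each block, tabulate $\opt(Y)$ for all subsets $Y$ of the jobs that may go in this block, using
\[
\opt(Y)=\min_{j\text{ maximal in }Y}\bigl(\opt(Y\setminus\{j\})+w_j\,p(Y)\bigr)\,.
\]
Every block excludes all of $U$ or all of $V$. Each table therefore has at most $2^{f+N-g}$ entries.

Let $E=F\setminus(U\cup V)$. Go through all choices of the set $E'\subseteq E$ of jobs sent to $\{\beta,\beta'\}$. By (c), this choice determines the block of each job in $E'$. What remains of an assignment is a pair $(x,Y)$ of independent choices. Here $x$ assigns the jobs of $U\cup(E\setminus E')$ to blocks outside $\{\beta,\beta'\}$, and $Y\subseteq V$ is the set of jobs of $V$ sent to $\beta$.

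With $E'$ fixed, the sets $Y_\beta$ and $Y_{\beta'}$ depend only on $Y$, and the other four sets depend only on $x$. The numbers $p(Y_\beta)$ and $p(Y_{\beta'})$ are affine in $p(Y)$, and the numbers $w(Y_\beta)$ and $w(Y_{\beta'})$ are affine in $w(Y)$. Hence \eqref{eq:value} has the form
\[
\psi(x)+\theta(Y)+\xi(x)\,p(Y)+\eta(x)\,w(Y)\,,
\]
where each of $\psi,\theta,\xi,\eta$ can be evaluated in polynomial time from the tables.

Preprocess the at most $2^{|V|}$ points $(\theta(Y),p(Y),w(Y))$, where $Y$ ranges over the subsets of $V$ allowed by the lists. For each $x$, one query with the coefficient vector $(1,\xi(x),\eta(x))$ finds the best $Y$.

Over all $E'$, the number of points is at most $2^{|E|+|V|}=2^{N-|U|}$. The number of queries is at most the number of ways to choose blocks for the jobs in $F\setminus V$. By (d), this is at most $2^{N-|V|}(3/2)^\tau$. Both numbers are at most $2^{N-g}$.
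\end{proof}

\subsection{Choosing the two blocks}

We now take $a=N/9$ in \S\ref{sect:blocks}. There are four ways in which we may apply Lemma~\ref{lem:join}. The last three first shorten some lists.

\begin{enumerate}
\item[(J1)] Take the blocks $\{2,5\}$, with $V=A$ and $U=B$. Here $\tau\leq2a$.
\item[(J2)] Remove block $4$ from the lists of the jobs in $K_L$. Take the blocks $\{2,6\}$, with $V=C$ and $U=D$. Lists of size $3$ remain only in $\Lo\cup(\Hi\cap B)$, so $\tau\leq a+\min(a,|B|)$.
\item[(J3)] Remove block $3$ from the lists of the jobs in $K_R$. Take the blocks $\{1,5\}$, with $V=D$ and $U=C$. This mirrors (J2), and $\tau$ obeys the same bound.
\item[(J4)] Remove block $3$ from the lists of the jobs in $\Lo\cap K_R$, and block $4$ from those of the jobs in $\Hi\cap K_L$. Every job in $C$ now has the list $\{2,4\}$ or $\{2,6\}$. Take the more frequent of these two pairs, let $V$ be the set of jobs with that list, and let $U=D$. Then $|V|\geq|C|/2$. Lists of size $3$ remain only in $B\cap(\Lo\cup\Hi)$, so $\tau\leq\min(2a,|B|)$.
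\end{enumerate}

In each case, conditions (a)--(c) follow from the description of $A,B,C,D$ in \S\ref{sect:blocks}.

\begin{Lem}
\label{lem:choice}
Under the correct guess, at least one of \emph{(J1)--(J4)} retains the assignment of the reference schedule and has $g\geq N/60$.
\end{Lem}

\begin{proof}
Measure all sizes in units of $N/180$. Then $a=20$ and $(N-a)/2=80$, and we need $g\geq3$. Recall that $\log\frac32<0.585$.

If $|A|\geq27$ and $|B|\geq3$, then (J1) works, because $27-0.585\cdot40>3$.

Otherwise we use one of the other three options. If the reference schedule has no job of $K_L$ in block $4$, then (J2) retains it. If it has no job of $K_R$ in block $3$, then (J3) retains it. If it has jobs of both kinds, then by Lemma~\ref{lem:link} it has no job of $\Lo\cap K_R$ in block $3$ and no job of $\Hi\cap K_L$ in block $4$. So (J4) retains it.

It remains to check that all three options have $g\geq3$. Put $z=\min(|C|,|D|)$. In each of them $|U|\geq z$.

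Suppose first that $|B|<3$. Then $z>17$ by \eqref{eq:sizes}. For (J2) and (J3) we get $g\geq17-0.585\cdot23>3$. For (J4) we get $g\geq8.5-0.585\cdot3>3$.

Suppose next that $|A|<27$. Then $z>53$ by \eqref{eq:sizes}. In all three options $|V|>26.5$ and $\tau\leq40$, so $g\geq26.5-0.585\cdot40>3$.
\end{proof}

\subsection{Running-time analysis}
\label{sect:runtime}

Take $\sigma=1/60$, so that $\delta=1/121$. The algorithm first runs Lemma~\ref{lem:narrow}. Then, for every guess and each of (J1)--(J4) for which $g\geq N/60$, it runs Lemma~\ref{lem:join}. It returns the cheapest schedule found.

Every candidate is a valid schedule, by \S\ref{sect:assign}. If all prefixes of the reference schedule are narrow, the first stage finds an optimal schedule. Otherwise the second stage does, by Lemma~\ref{lem:choice}.

By Lemmas~\ref{lem:narrow}, \ref{lem:sum}, and~\ref{lem:join}, the total time is $O^*\bigl(2^n(\phi/2)^{n/121}\bigr)$. Since
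\[
2\,(\phi/2)^{1/121}<1.9966\,,
\]
this proves Theorem~\ref{thm:main}.

\section{Speedup for small numbers}
\label{sect:small}

This section proves Theorem~\ref{thm:small}. By mirroring the input if necessary, assume that the processing times are integers with sum $M$. We can then guess the time at which each block starts, and lists of size $3$ cost nothing extra.

\begin{Lem}
\label{lem:reorder}
Let $G\subseteq\{1,\ldots,6\}$ and $U,V\subseteq F$. Suppose that the lists of the jobs in $U$ are contained in $G$, and that the lists of the jobs in $V$ are disjoint from $G$. Then an assignment of minimum value can be found in time
\[
O^*\bigl((M+1)^6\,2^{f+N-\min(|U|,|V|)}\bigr)\,.
\]
\end{Lem}

\begin{proof}
Give each fixed job the list consisting of its own block. Go through all integer sequences $0=T_1\leq T_2\leq\cdots\leq T_7=M$. Block $i$ is to occupy the time from $T_i$ to $T_{i+1}$. We fill the blocks one at a time, first those in $G$ and then the others.

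A state $(i,Y,T)$ records the current block $i$, the set $Y$ of all jobs placed so far, and the current time $T$. Block $i$ is entered with $T=T_i$. There are two kinds of transition.
\begin{enumerate}
\item[(T1)] Append a job $j\notin Y$ whose list contains $i$, at cost $w_j(T+p_j)$, and increase $T$ by $p_j$. We require that $T+p_j\leq T_{i+1}$, that all fixed predecessors of $j$ ass
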